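\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\def\HH{\mathbf{H}}
\def\RR{\mathbf{R}}
\def\XX{\mathbf{X}}
\def\OO{\mathbf{O}}
\def\SL{\mathbf{SL}}
\def\sH{\mathscr{H}}
\def\T{\mathscr{T}}
\def\isom{\mathrm{Isom}}
\def\aut{\mathrm{Aut}}
\def\p{\partial}
\def\se{\subseteq}

\begin{document}

\title[Convex Cobounded Actions in Finite Rank]{Convex Cobounded Actions on\\ Symmetric Spaces of Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For every $p\geq1$ there is a symmetric space of nonpositive curvature, infinite dimension and rank $p$, namely
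$$\XX_p=\OO(p,\infty)\big/\big(\OO(p)\times\OO(\infty)\big).$$
The first of these is the hyperbolic space $\HH^\infty$. Up to rescaling factors, their totally geodesic subspaces include all finite dimensional symmetric spaces of nonpositive curvature, the complex and quaternionic analogues of $\XX_p$, and all finite products of such spaces. Gromov~\cite[Section~6]{Gr} proposed to study the groups acting on them. In this paper we consider the actions that are \emph{convex cobounded}, that is, cobounded on some nonempty invariant closed convex subset.

Burger, Iozzi and Monod~\cite{BIM} found that infinite dimension allows new actions of this kind. For a regular locally finite tree $\T$ and $\lambda>1$ they construct a convex cobounded action $\pi_\lambda$ of $\aut(\T)$ on $\HH^\infty$. It follows that the simple groups of Burger and Mozes~\cite{BM} act metrically properly and convex coboundedly on $\HH^\infty\times\HH^\infty$, and hence on $\XX_2$. One may ask whether Euclidean buildings, or other irreducible spaces containing flats, occur in higher rank as trees do in rank one. Our main result is a rank rigidity theorem which answers this question: the only irreducible pieces that contain a flat plane are classical.

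\begin{thmintro}\label{thm_main}
Let a locally compact group $G$ act continuously and metrically properly by isometries on $\XX_p$, and let $C$ be a nonempty invariant closed convex subset on which the action is cobounded. Then $C$ contains a $G$-invariant closed convex subset which splits isometrically as
$$E\times Y_1\times\dots\times Y_l\times C_1\times\dots\times C_m\qquad(l,m\geq0),$$
where:
\begin{enumerate}
\item[(i)] $E$ is a Euclidean space of finite dimension.
\item[(ii)] Each $Y_i$ is an irreducible symmetric space of noncompact type, of rank at least two and of finite dimension.
\item[(iii)] Each $C_i$ is Gromov hyperbolic, with at least three points at infinity.
\end{enumerate}
A subgroup of finite index in $G$ preserves the factors and acts coboundedly on each of them.
\end{thmintro}

For discrete groups we obtain a trichotomy. It shows also that a simple group can occur only as the groups of~\cite{BM} do, through a product of hyperbolic factors.

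\begin{corintro}\label{cor_main}
Let $\Gamma$ be a discrete group with a metrically proper convex cobounded action on $\XX_p$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\Gamma$ is Gromov hyperbolic.
\item[(ii)] Modulo a finite normal subgroup, $\Gamma$ is a cocompact lattice in the isometry group of a finite dimensional irreducible symmetric space of rank at least two.
\item[(iii)] $\Gamma$ acts metrically properly and coboundedly on a product of two unbounded CAT(0) spaces.
\end{enumerate}
If $\Gamma$ is infinite and simple, then the decomposition of Theorem~\ref{thm_main} reduces to $C_1\times\dots\times C_m$ with $m\geq2$, and $\Gamma$ acts faithfully on each factor.
\end{corintro}

For instance, $\mathbf{Z}^2*\mathbf{Z}$ has no such action, whatever the rank.

In finite dimension, convex cocompact actions were described by Kleiner and Leeb~\cite{KL2} and by Quint~\cite{Qu}, and these are the results closest to ours. Both proofs work with a Zariski dense group and use Benoist's theorem~\cite{Be} that its limit cone has nonempty interior. This starting point is lost in infinite dimension: the limit cone of $\pi_\lambda\times\pi_\mu$ is a single ray, even when $\lambda\neq\mu$. We therefore have to treat convex subsets of the building at infinity of arbitrary codimension (Theorem~\ref{thm_building}), and convex sets that are not locally compact.

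The rigidity theorems for $\XX_p$ due to Duchesne~\cite{Du2} and Viola~\cite{Vi} assume that the acting group is a lattice or an algebraic group of higher rank, whereas here such a structure is part of the conclusion. For further convex cobounded actions in rank one, see~\cite{MP} and~\cite{Xu}.

\bigskip

For products of real hyperbolic spaces, the setting of~\cite{BIM}, we can identify the hyperbolic factors as well.

\begin{thmintro}\label{thm_prod}
In Theorem~\ref{thm_main}, assume that $C$ lies in $(\HH^\infty)^p\se\XX_p$ and that $G$ acts through $\isom(\HH^\infty)^p$. Then $l=0$ and each $C_i$ is homothetic to a closed convex subset of $\HH^\infty$.
\end{thmintro}

The proof shows that $\pi_\lambda\times\pi_\mu$ is not convex cobounded when $\lambda\neq\mu$ and $\T$ has valence at least three, although the limit cone gives no obstruction.

\begin{rem*}
For a general $C\se\XX_p$ we do not determine whether the $C_i$ lie in symmetric subspaces of rank one. In this respect Theorem~\ref{thm_main} is less precise than its finite dimensional counterpart.
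\end{rem*}

The paper is organized as follows. Section~\ref{sec_spaces} collects what we need on $\XX_p$ and on spherical buildings. In Section~\ref{sec_flats} we produce flats and deduce that $\p C$ is a building. In Section~\ref{sec_min} we turn its join decomposition into a product decomposition. Section~\ref{sec_higher} identifies the factors of higher rank and completes the proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_main}. Theorem~\ref{thm_prod} is proved in Section~\ref{sec_prod}. The Appendix contains the linear algebra used in Section~\ref{sec_higher}.

\section{Symmetric Spaces of Finite Rank}\label{sec_spaces}

Let $(\sH,Q)$ be a strongly nondegenerate real quadratic space of signature $(\aleph_0,p)$ in the sense of~\cite{BIM}. Then $\XX_p$ is the set of negative definite subspaces of dimension $p$. If $\sH_0\se\sH$ is a finite dimensional subspace containing one of them, we write $X(\sH_0)$ for the set of those contained in $\sH_0$. Boundaries carry the angular metric; compactness and continuity at infinity refer to the cone topology. We use the following results of Duchesne~\cite{Du1}.

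\begin{enumerate}
\item[(X1)] $\XX_p$ is a complete CAT(0) space and $\p\XX_p$ is a spherical building.
\item[(X2)] Each $X(\sH_0)$ is a closed convex subset and is a finite dimensional symmetric space. Every finite subset of $\XX_p\cup\p\XX_p$ lies in some $X(\sH_0)\cup\p X(\sH_0)$.
\end{enumerate}

A subset of a spherical building is \emph{convex} if it contains the geodesic between any two of its points at distance less than $\pi$. The boundary of a closed convex subset of $\XX_p$ is convex and complete. A \emph{round sphere} is a subset isometric to a Euclidean unit sphere. We need three facts on spherical buildings, viewed as metric spaces. The first is due to Balser and Lytchak~\cite{BL}; for the others see~\cite[Section~3]{KL1}.

\begin{enumerate}
\item[(B1)] Let $K$ be a complete convex subset of a spherical building and $n$ its dimension, that is, the largest dimension of its intersection with a chamber. If $K$ contains a round $n$-sphere, then $K$ is a spherical building of dimension $n$.
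\item[(B2)] A spherical building is the join of a round sphere (possibly empty) and of thick irreducible buildings, uniquely up to order. Every round sphere lies in an apartment. For the structure given by this decomposition, the walls of an apartment are the hyperspheres along which the building branches.
\item[(B3)] Every point, panel or chamber has an opposite in every apartment. Let $M$ be a wall and $\sigma\se M$ a panel. Each chamber containing $\sigma$ lies in exactly one half-apartment with boundary $M$, and any two distinct such halves form an apartment.
\end{enumerate}

Recall that the distance to a closed convex set $D$ in a complete CAT(0) space is a convex function, which is nonincreasing along every ray ending in $\p D$. We shall use the sandwich lemma in the following form.

\begin{lemma}\label{lem_sand}
Let $Y,D$ be closed convex subsets of a complete CAT(0) space and $p_D$ the projection onto $D$. If $d(\cdot,D)$ is constant on $Y$, then $y,y',p_D(y'),p_D(y)$ span a flat rectangle, possibly degenerate, for all $y,y'\in Y$. In particular, $p_D$ maps $Y$ isometrically onto a closed convex subset of $D$ with boundary $\p Y$.
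\end{lemma}

\begin{proof}
The point of $Y$ nearest to $p_D(y)$ is $y$, and likewise for $y'$. Hence the four angles are at least $\pi/2$, and the flat quadrilateral theorem~\cite[II.2.11]{BH} applies.
\end{proof}

\begin{lemma}\label{lem_sphere}
If $D\se\XX_p$ is closed and convex, then every round sphere $S\se\p D$ bounds a flat in $D$.
\end{lemma}

\begin{proof}
The sphere is the convex hull of a finite set, so it lies in some $\p X(\sH_0)$. By (B2) it bounds a flat $F$ there. The function $d(\cdot,D)$ is nonincreasing in both directions on each line of $F$, hence constant on $F$. Apply Lemma~\ref{lem_sand}.
\end{proof}

\section{Flats and Hyperbolicity}\label{sec_flats}

\begin{defi}
A metric space is \emph{coarsely proper} if there is $R$ such that every bounded subset is covered by finitely many balls of radius $R$. A complete CAT(0) space is \emph{admissible} if it is coarsely proper and its isometry group acts coboundedly.
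\end{defi}

Coarse properness passes to subsets. The set $C$ of Theorem~\ref{thm_main} is admissible, because bounded subsets of an orbit are relatively compact.

Let $C$ be a coarsely proper complete CAT(0) space and $\widehat C$ its ultrapower, taken with a constant base point. Then $\widehat C$ is a complete CAT(0) space in which $C$ is closed, convex and $R$-dense. Therefore
\begin{equation}\label{eq_bd}
\p\widehat C=\p C.
\end{equation}
In particular $\p C\neq\varnothing$ if $C$ is unbounded, since $\widehat C$ then contains a ray.

The proof of the next proposition adapts to this setting two facts known for proper cocompact spaces: Kleiner's theorem on the existence of flats~\cite{Kl} and the flat plane theorem~\cite[III.H.1.5]{BH}.

\begin{prop}\label{prop_flats}
Let $C\se\XX_p$ be closed, convex, unbounded and admissible.
\begin{enumerate}
\item[(i)] $\p C$ is a spherical building.
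\item[(ii)] If $\p C$ has dimension zero, then $C$ is Gromov hyperbolic.
\end{enumerate}
\end{prop}

Both parts rely on a lemma.

\begin{lemma}\label{lem_flat}
Let $C$ be admissible. If every finite subset of $\RR^k$ maps into $C$ with arbitrarily small additive distortion, then $C$ contains a $k$-flat.
\end{lemma}

\begin{proof}
Exhaust a countable dense subset of $\RR^k$ by finite sets containing $0$ and map them into $C$ with distortion tending to zero. After composing with isometries, the images of $0$ stay bounded. In the limit we get a $k$-flat in $\widehat C$. The distance to $C$ is convex and bounded on this flat, hence constant, and Lemma~\ref{lem_sand} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_flats}]
{\it (i)} Let $n$ be the dimension of $\p C$. Then $\p C$ contains a spherical $n$-simplex lying in a chamber of $\p\XX_p$. This simplex is the boundary of a Euclidean cone $\Sigma\se\XX_p$ of dimension $n+1$, on which $d(\cdot,C)$ is bounded by its value at the apex. Take an ultralimit of $\XX_p$ with base points going to infinity along an interior ray of $\Sigma$. The limit of $\Sigma$ is an $(n+1)$-flat at bounded, hence constant, distance from the limit of $C$. By Lemma~\ref{lem_sand} the limit of $C$ contains an $(n+1)$-flat, and by Lemma~\ref{lem_flat} so does $C$. Now apply (B1).

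\smallskip

{\it (ii)} We claim that there are $w,T>0$ such that, for any two unit speed geodesics $c,c':[0,t]\to C$ with $c(0)=c'(0)$ and $t\geq T$,
\begin{equation}\label{eq_contr}
d(c(t),c'(t))\leq2w\quad\Longrightarrow\quad d(c(t-T),c'(t-T))\leq w.
\end{equation}
Otherwise, for every $w$, there are such pairs whose distance stays in $[w,2w]$ on arbitrarily long intervals. In an ultralimit of $C$ they give two lines, at constant distance $\delta\geq w$, which bound a flat strip~\cite[II.2.13]{BH}. The inequality $d(c(s),c'(s'))\geq|s-s'|$ passes to the limit. It shows that the two parametrizations are not shifted, so that the strip has width $\delta$. As $w$ is arbitrary, Lemma~\ref{lem_flat} gives a flat plane in $C$, contrary to the hypothesis. This proves the claim.

Suppose now that $\angle_x(y,z)\geq\pi/2$ and let $\rho=d(x,[y,z])$. We show that $\rho$ is bounded. By Alexandrov's lemma~\cite[I.2.16]{BH}, the comparison angles at $x$ of the pieces of any subdivision of $[y,z]$ have sum at most $\pi$. Hence the radial projection of $[y,z]$ to the sphere of radius $\rho$ around $x$ has length at most $\pi\rho$. Let $k\geq0$ be the least integer with $2^k\cdot2w\geq\pi\rho$. The projected path gives a chain with $2^k$ steps of size at most $2w$ from $[x,y]$ to $[x,z]$. Move its points towards $x$ by $T$ and delete every second point. By~\eqref{eq_contr} the new steps again have size at most $2w$.

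If $\rho\geq kT$ we can do this $k$ times, and find that $[x,y]$ and $[x,z]$ are at distance at most $2w$ at radius $\rho-kT$. In view of the angle at $x$, we have in all cases $\rho\leq kT+2w$. Since $k$ is logarithmic in $\rho$, this gives a bound $\rho\leq\rho_0$.

Finally, an interior point of one side of a triangle sees one of the other two sides under an angle at least $\pi/2$. Thus all triangles are $\rho_0$-slim.
\end{proof}

\section{Minimal Convex Subsets}\label{sec_min}

The method of this section is that of Leeb~\cite{Le} and of Caprace and Monod~\cite{CM}; see also~\cite{Mo}. We give the proofs because our spaces are not proper.

\begin{defi}
Let $L\se\p\XX_p$. A nonempty closed convex set $A$ is \emph{$L$-minimal} if $L\se\p A$ and $A$ is minimal with these properties.
\end{defi}

On an $L$-minimal set, every continuous convex function that is nonincreasing along the rays ending in $L$ is constant. Indeed, the boundary of each nonempty sublevel set contains $L$. By Lemma~\ref{lem_sphere}, if $S$ is a round sphere, then the $S$-minimal sets are the flats bounded by $S$.

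\begin{prop}\label{prop_split}
Let $C\se\XX_p$ be closed, convex, unbounded and admissible, and let $\p C=S*K_1*\dots*K_r$ be the decomposition given by {\rm(B2)}. Then $C$ contains an $\isom(C)$-invariant closed convex subset
$$P=E\times P_1\times\dots\times P_r,$$
where $E$ is Euclidean with $\p E=S$ and the slices parallel to $P_i$ are $K_i$-minimal with boundary $K_i$. A subgroup of finite index in $\isom(C)$ preserves the factors. In particular each $P_i$ is admissible.
\end{prop}

We need three lemmas.

\begin{lemma}\label{lem_union}
Let $D$ be closed and convex and let $A\se D$ be $L$-minimal. The union of the $L$-minimal subsets of $D$ is closed and convex. It splits as $A\times N$, and the slices $A\times\{\nu\}$ are exactly these subsets.
\end{lemma}

\begin{proof}
Let $N$ be the set of $L$-minimal subsets of $D$. For $A',A''\in N$ the function $d(\cdot,A'')$ is constant on $A'$. By Lemma~\ref{lem_sand} and minimality, $p_{A''}:A'\to A''$ is a surjective isometry and
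\begin{equation}\label{eq_pyth}
d(a,b)^2=d(p_{A''}(a),b)^2+d(A',A'')^2\qquad(a\in A',\ b\in A'').
\end{equation}
The isometry $\tau=p_Ap_{A''}p_{A'}$ of $A$ has a bounded convex displacement function, which is therefore constant. If this constant were positive, $\tau$ would translate a line. On that line $\tau$ would be the composition of the projections around three parallel lines, which is the identity~\cite[II.2.15]{BH}. Hence $\tau$ is the identity, and~\eqref{eq_pyth} shows that $(a,A')\mapsto p_{A'}(a)$ is an isometry from $A\times N$ onto the union.

The image of an isometric embedding $A\to D$ with bounded displacement is again $L$-minimal. Applied to the maps interpolating between $p_{A'}$ and $p_{A''}$, this shows that $N$ is geodesic. Applied to uniform limits, it shows that $N$ is complete. Thus the union is convex and closed.
\end{proof}

\begin{lemma}\label{lem_exist}
Let $D\se\XX_p$ be closed, convex and coarsely proper, and assume that $\p D$ is a spherical building. Then $D$ contains a $\p D$-minimal subset invariant under $\isom(D)$.
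\end{lemma}

\begin{proof}
Let $S$ be an apartment of $\p D$. The flats of $D$ bounded by $S$ form a product $F\times Z$. If $Z$ were unbounded, it would have a point at infinity, and $\p D$ would contain a hemisphere of dimension larger than that of $S$. So $Z$ is bounded.

Fix $f\in F$. By Lemma~\ref{lem_sphere}, every closed convex subset of $D$ with boundary $\p D$ meets $\{f\}\times Z$. A chain of nonempty bounded closed convex sets in a complete CAT(0) space has nonempty intersection~\cite[Theorem~14]{Mo}. Hence a chain of closed convex subsets with boundary $\p D$ has a common point, and its intersection contains all rays of $D$ from that point. Zorn's lemma gives a $\p D$-minimal set $A$.

In the splitting $A\times N$ of Lemma~\ref{lem_union} every slice meets $\{f\}\times Z$, so $N$ is bounded. The slice over its circumcentre is invariant.
\end{proof}

\begin{lemma}\label{lem_join}
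Let $P\se\XX_p$ be coarsely proper and $\p P$-minimal, where $\p P=K*K'$ is a join of two spherical buildings. Then $P=A\times A'$ with $\p A=K$ and $\p A'=K'$, and the slices are $K$-minimal and $K'$-minimal respectively.
\end{lemma}

\begin{proof}
Let $S'$ be an apartment of $K'$ and $F\times Z$ the union of the flats of $P$ bounded by $S'$. For every apartment $S$ of $K$, the sphere $S*S'$ bounds a flat of $P$, and this flat lies in $F\times Z$. Hence $K\se\p Z$. Conversely, a point at distance $\pi/2$ from all of $S'$ lies in $K$, since every point of $K'$ has an antipode in $S'$. Thus $\p Z=K$.

By Lemma~\ref{lem_exist} there is a $K$-minimal set $A\se Z$, and then all the sets $\{f\}\times A$ are $K$-minimal. The union $A\times A'$ of all $K$-minimal subsets of $P$ therefore has $K$ and $S'$ in its boundary. As $S'$ is arbitrary and the boundary is convex, it is all of $\p P$. By minimality $P=A\times A'$. It follows that $\p A'=K'$, and the minimality of $P$ implies that of $A'$.
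\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_split}]
Proposition~\ref{prop_flats} and Lemma~\ref{lem_exist} give an invariant $\p C$-minimal set $P$, which splits by repeated application of Lemma~\ref{lem_join}. The slices parallel to $P_i$ cover $P$ and distinct $K_i$-minimal sets are disjoint, so these slices are all the $K_i$-minimal subsets of $P$. The same holds for $E$ and $S$. The group $\isom(C)$ preserves $S$ and permutes the $K_i$. The kernel of this permutation action preserves each family of slices, and hence acts factor by factor. It is cobounded on $P$ and therefore on each factor.
\end{proof}

\section{Factors of Higher Rank}\label{sec_higher}

\subsection{Finite Dimension}
Let $V$ be a finite dimensional real vector space and $X_V$ the symmetric space of $\SL(V)$. Each $X(\sH_0)$ is homothetic to a totally geodesic subspace of $X_V$ for $V=\sH_0$. Minimal subsets of $X_V$ are defined as before. No group action is assumed in the following statement, and the dimension of $K$ may be smaller than that of $\p X_V$.

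\begin{thm}\label{thm_building}
Let $D\se X_V$ be closed and convex. Assume that $K=\p D$ is a thick irreducible spherical building of dimension at least one and that $D$ is $K$-minimal. Then $D$ is a totally geodesic symmetric subspace.
\end{thm}

As in the top dimensional case treated by Kleiner and Leeb~\cite{KL2}, the aim is to find root groups of $K$ inside the ambient Lie group; compare also~\cite{BS}. Until the end of the proof, chambers, panels, walls and apartments are those of $K$.

For $\eta\in\p X_V$, let $N_\eta<\SL(V)$ be the unipotent group described in the Appendix. For a wall $M$, let $\mathscr E(M)$ be the set of half-apartments with boundary $M$; it has at least three elements. For $h\in\mathscr E(M)$, let $U_h$ be the group of all $u\in\SL(V)$ that preserve $K$, fix $h$ pointwise, and belong to $N_\eta$ for every $\eta\in h\setminus M$. It is a closed group of unipotent matrices.

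\begin{prop}\label{prop_root}
The group $U_h$ acts simply transitively on $\mathscr E(M)\setminus\{h\}$.
\end{prop}

\begin{proof}
An element of $U_h$ that preserves $h'\neq h$ fixes the apartment $h\cup h'$ pointwise. It thus fixes an antipode of some $\eta\in h\setminus M$, and is trivial by (N2) in the Appendix.

Let now $h',h''\neq h$ and $A=h\cup h'$. Lemma~\ref{lem_app} provides $u$ which fixes $h$ pointwise, lies in $N_\eta$ for all $\eta\in h\setminus M$, and maps $h'$ to $h''$. We must prove that $uK=K$. The set
$$K'=\{\zeta\in K: u\zeta\in K\}$$
is convex and contains $A$. Call a panel \emph{full} if all chambers containing it lie in $K'$.

\smallskip

{\it Claim 1: If $K'$ contains an interior point $\zeta$ of a chamber $c$, then it contains $c$.}

Take a chamber $c'\se A$ opposite to $c$. The apartment through $c$ and $c'$ is the convex hull of $\zeta$ and $c'$, since $c'$ is a neighbourhood of the antipode of $\zeta$ in that apartment.

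\smallskip

{\it Claim 2: A panel $\sigma'\se K'$ opposite to a full panel $\sigma$ is full.}

Choose antipodal interior points $\eta\in\sigma$ and $\eta'\in\sigma'$, and an interior point $\zeta$ of a chamber containing $\sigma'$. There is a geodesic from $\eta'$ through $\zeta$ to $\eta$. Its final part lies in a chamber containing $\sigma$, hence in $K'$. By convexity $\zeta\in K'$, and Claim~1 applies.

\smallskip

{\it Claim 3: Every panel $\sigma$ of $A$ that is not contained in $M$ is full.}

By Claim~2 we may assume $\sigma\se h$. An interior point $\eta$ of $\sigma$ lies in $h\setminus M$, so $u\in N_\eta$. By (N3), $u$ fixes an initial segment of every geodesic issuing from $\eta$. Thus $u$ fixes an interior point of every chamber containing $\sigma$, and Claim~1 applies.

\smallskip

{\it Claim 4: Every panel $\sigma\se M$ is full.}

The Weyl group $W$ of $A$ is irreducible of rank at least two. Hence there is a wall $M'\se A$ whose reflection $s$ does not preserve $M$. Let $k,k'$ be the halves of $A$ bounded by $M'$, with $\sigma\se k$, and let $k''$ be a third element of $\mathscr E(M')$. It is the convex hull of $M'$ and of a chamber adjacent to $M'$, so it lies in $K'$ by Claim~3.

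Let $\sigma''\se k''$ be the opposite of $\sigma$ in the apartment $k\cup k''$. Identifying the three halves by the isometries that fix $M'$, we see that $\sigma''$ is the opposite of $s(\sigma)$ in $k'\cup k''$. The panel $s(\sigma)$ lies in the wall $s(M)\neq M$ and is therefore full. Two applications of Claim~2 show that $\sigma''$ and $\sigma$ are full.

\smallskip

Every panel has an opposite in $A$. By Claims~2, 3 and~4, every panel contained in $K'$ is full. Since any two chambers are joined by a gallery, $K'=K$, that is, $uK\se K$. Exchanging $h'$ and $h''$, the same argument applies to $u^{-1}$.
\end{proof}

\begin{lemma}\label{lem_conn}
Identify each half-apartment with its centre. Then $\mathscr E(M)$ is an infinite compact subset of $\p X_V$, on which the group generated by the $U_h$, $h\in\mathscr E(M)$, is doubly transitive. Each $U_h$ is connected.
\end{lemma}

\begin{proof}
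We first check that the centres are the points $\zeta\in K$ with $\angle(\zeta,\eta)\leq\pi/2$ for all $\eta\in M$. Such a point is the midpoint of a geodesic from an interior point of a panel of $M$ to its antipode in $M$. By (B3) this geodesic starts in some $h\in\mathscr E(M)$, and by convexity it stays there. So $\zeta\in h$, and $\zeta$ is the centre of $h$. The converse is clear. Since $K$ is compact and the angular metric is lower semicontinuous, $\mathscr E(M)$ is compact.

Double transitivity follows from Proposition~\ref{prop_root}. The group $U_h$ is nontrivial and torsion-free, so $\mathscr E(M)$ is infinite. Being compact and homogeneous, it has no isolated points. The orbit map from the Lie group $U_h$ onto the locally compact space $\mathscr E(M)\setminus\{h\}$ is a homeomorphism, by the open mapping theorem for transitive actions. Thus $\mathscr E(M)$ is a closed manifold of positive dimension, and double transitivity forces it to be connected. It remains connected after a point is removed. Hence $U_h$ is connected.
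\end{proof}

Let $L<\SL(V)$ be the group generated by the $U_h$ for all half-apartments $h$ of $K$.

\begin{lemma}\label{lem_inv}
The group $L$ preserves $D$, and $K$ has no nonempty $L$-invariant convex subset other than itself.
\end{lemma}

\begin{proof}
Let $u\in U_h$. Since $\p(uD)=K$, the function $d(\cdot,uD)$ is constant on $D$. By (N1) it tends to zero along a ray ending at the centre of $h$. Hence $D\se uD$, and $uD=D$ by minimality.

By double transitivity, the reflection in any wall of any apartment is induced by an element of $L$. So $L$ is transitive on chambers, and the stabilizer of an apartment $A$ induces at least $W$ on it. A nonempty invariant convex set therefore meets $A$ in a nonempty $W$-invariant convex set. The Euclidean cone over the latter is convex, and with each vector $v$ it contains $-v=\sum_{w\neq1}wv$. It is thus a nonzero invariant subspace, hence the whole space. The invariant set contains $A$, and so all of $K$.
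\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_building}]
By Lemma~\ref{lem_conn}, $L$ is a connected Lie subgroup whose Lie algebra $\mathfrak l$ is generated by nilpotent matrices. Write a Levi decomposition $L=SR$, with $S$ semisimple and $R$ the radical. On each irreducible subquotient of $V\otimes\mathbf C$, the elements of $\mathfrak l$ have trace zero and those of the radical act by scalars, hence by zero. So $R$ is unipotent.

By (N4), $R$ fixes a point of $K$. Its fixed set in $K$ is convex and $L$-invariant, so $R$ acts trivially on $K$ by Lemma~\ref{lem_inv}. Thus $S$ and $L$ induce the same transformations of $K$.

By the Karpelevich--Mostow theorem~\cite{Ms}, the connected semisimple group $S$ has a totally geodesic orbit $Y\se X_V$. This orbit is not a point. Otherwise $S$ would preserve a visual metric on $\p X_V$, and by double transitivity the infinite compact set $\mathscr E(M)$ would be equilateral.

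The function $d(\cdot,D)$ is $S$-invariant, hence constant on $Y$. By Lemma~\ref{lem_sand}, $D$ contains an isometric copy $Y'$ of $Y$ with $\p Y'=\p Y$. Now $\p Y$ is a nonempty $L$-invariant convex subset of $K$, so $\p Y=K$. Minimality gives $D=Y'$.
\end{proof}

\subsection{Infinite Dimension}

\begin{prop}\label{prop_higher}
Let $P\se\XX_p$ be admissible and $K$-minimal, where $K=\p P$ is a thick irreducible building of dimension $n\geq1$. Then $P$ is a finite dimensional irreducible symmetric space of noncompact type and of rank $n+1$.
\end{prop}

\begin{proof}
Fix a point $x\in P$, an apartment $A\se K$ and, for each panel of $A$, an interior point of an adjacent chamber outside $A$. Consider the finite dimensional $\sH_0$ for which $X(\sH_0)\cup\p X(\sH_0)$ contains $x$, these interior points and the vertices of $A$. By (X2) they form a nonempty directed family.

The set $P\cap X(\sH_0)$ has boundary $K_0=K\cap\p X(\sH_0)$. It contains $A$, so it is a building of dimension $n$ by (B1). It branches along every wall of $K$ in $A$ and along no other hypersphere of $A$. By (B2) it is thick and irreducible. Lemma~\ref{lem_exist} and Theorem~\ref{thm_building} now give a symmetric subspace $Y_0\se P$ with $\p Y_0=K_0$.

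Since $P$ is admissible, there are $R$ and $N$ such that every ball of radius $2R$ in $P$ is covered by $N$ balls of radius $R$. The endpoints of mutually orthogonal segments of length $2R$ issuing from one point of $Y_0$ are at mutual distance at least $2\sqrt2\,R$. Hence $\dim Y_0\leq N$.

Choose $\sH_0$ such that $\dim Y_0$ is maximal. If $\sH_1\supseteq\sH_0$, then the corresponding sets $K_0\se K_1$ are topological spheres of the same dimension in the cone topology. They coincide by invariance of domain. Every point of $K$ lies in some such $K_1$, so $K_0=K$, and $P=Y_0$ by minimality. The type and the rank of this symmetric space are read off from its boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
If $C$ is bounded, take its circumcentre. Otherwise apply Proposition~\ref{prop_split}. A factor $P_i$ is as in~(ii) when $\dim K_i\geq1$, by Proposition~\ref{prop_higher}. It is as in~(iii) when $\dim K_i=0$, by Proposition~\ref{prop_flats}. The subgroup of $G$ preserving the factors has finite index, so it is cobounded on the product and on each factor.
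\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The group $\Gamma$ is finitely generated and quasi-isometric to the product $P$ of Theorem~\ref{thm_main}. If $P$ is a point, a line or a single $C_i$, we are in case~(i). If it is a single $Y_i$, we are in case~(ii). Otherwise we are in case~(iii).

Let $\Gamma$ be infinite and simple. It has no proper subgroup of finite index, so it acts coboundedly, and therefore faithfully, on each unbounded factor. The groups $\isom(E)$ and $\isom(Y_i)$ are linear, and finitely generated linear groups are residually finite by Malcev's theorem. Hence $E$ is a point and $l=0$. Infinite hyperbolic groups are not simple~\cite{Ol}, so $m\geq2$.
\end{proof}

\section{Products of Real Hyperbolic Spaces}\label{sec_prod}

Let $X=H_1\times\dots\times H_p$, where each $H_j$ is a copy of $\HH^\infty$ of curvature $-1$. Write $x_j$ for the components of $x\in X$ and put $d_j(x,y)=d(x_j,y_j)$.

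Let $P\se X$ be closed and convex, and assume that $K=\p P$ consists of at least three points, pairwise antipodal. Any two of them are joined by a line of $P$. Hence the $j$-th component of a unit speed ray in $P$ has a speed $t_j$ that does not depend on the ray. Let $J=\{j:t_j>0\}$. For $j\in J$ we have an injective map $K\to\p H_j$, $\xi\mapsto\xi_j$.

\begin{prop}\label{prop_speed}
Assume that $P$ is coarsely proper and $K$-minimal, and that the isometries of $P$ preserving every $d_j$ act coboundedly. Then:
\begin{enumerate}
\item[(i)] The speeds $t_j$, $j\in J$, are all equal.
\item[(ii)] $P$ is homothetic to a closed convex subset of $\HH^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop_flats}, $P$ is Gromov hyperbolic. So there is $\delta$ such that any two asymptotic rays of $P$, after a shift of parameters, are eventually within distance $\delta$ of each other.

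{\it (i)} Suppose that $0<t_1<t_2$. Let $b_{\xi_j}(x_j,y_j)$ be the value at $x_j$ minus the value at $y_j$ of a Busemann function centred at $\xi_j$, and set
$$\beta_\xi(x,y)=\frac{b_{\xi_1}(x_1,y_1)}{t_1}-\frac{b_{\xi_2}(x_2,y_2)}{t_2}\qquad(\xi\in K,\ x,y\in P).$$
This quantity does not change when $x$ or $y$ moves along its ray to $\xi$. Hence its supremum $\omega$ over all $\xi,x,y$ is finite. It can be computed from $d_1$ and $d_2$, so it is invariant under the given isometries. The same formula defines $\beta_\xi$ on the ultrapower $\widehat P$, which lies in the product of the real hyperbolic spaces $\widehat H_j$. There again $\beta_\xi\leq\omega$ for all $\xi\in K$.

Take triples $(\xi^n,x^n,y^n)$ on which $\beta$ tends to $\omega$. Move $x^n$ and $y^n$ towards $\xi^n$ until they are within distance $\delta$, and then by a further distance $n$. Apply isometries so that $x^n$ stays bounded. In the limit the two rays become parallel lines $\ell,\ell'$ of $\widehat P$. By~\eqref{eq_bd} they go from some $\eta\in K$ to some $\xi\in K$. The limit defining $b_{\xi_j}(x_j,y_j)$ converges at a rate depending only on a bound for $d_j(x,y)$, so that
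$$\beta_\xi(\ell(s),\ell'(s'))=\omega\qquad(s,s'\in\RR).$$

For $j=1,2$ the components $\ell_j$ and $\ell'_j$ parametrize the same line of $\widehat H_j$. Pick $\zeta\in K\setminus\{\xi,\eta\}$. Let $r_j$ be the arclength coordinate on this line that increases towards $\xi_j$ and vanishes at the projection of $\zeta_j$. Up to constants, the Busemann functions of $\xi_j$ and $\zeta_j$ on the line are $-r_j$ and $\log\cosh r_j$. Their difference is therefore $\log(1+e^{2r_j})$, up to a constant. Letting $s'\to-\infty$ we obtain
$$\omega\ \geq\ \lim_{s'\to-\infty}\beta_\zeta(\ell(s),\ell'(s'))
=\omega+\frac{\log(1+a_1e^{2t_1s})}{t_1}-\frac{\log(1+a_2e^{2t_2s})}{t_2}$$
for all $s$, with constants $a_1,a_2>0$. Since $t_1<t_2$, the right hand side exceeds $\omega$ when $s$ is sufficiently negative. This contradiction proves~(i).

\smallskip

{\it (ii)} We use the holonomy between parallel sets, as in~\cite{Le} and~\cite{KL2}. Let $\ell\se P$ be a line from $\eta$ to $\xi$ and let $\zeta\in K\setminus\{\eta\}$. There is a unique parametrized line $\ell^\zeta\se X$ from $\eta$ to $\zeta$ with $d(\ell(s),\ell^\zeta(s))\to0$ as $s\to-\infty$. It is the limit of the rays from $\ell(s)$ to $\zeta$, so it lies in $P$. In the same way we can keep $\xi$ and replace $\eta$.

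Realize $H_j$ as a hyperboloid with bilinear form $B$, and represent points at infinity by isotropic vectors. A parametrized line is $s\mapsto e^sv+e^{-s}v'$, where $v,v'$ are isotropic and $B(v,v')=-1/2$. The operation above keeps one of these two vectors. Given distinct $\xi,\eta,\zeta,\theta\in K$, apply it four times, changing the ends as follows:
$$(\xi,\eta)\to(\zeta,\eta)\to(\zeta,\theta)\to(\xi,\theta)\to(\xi,\eta).$$
For $j\in J$, the $j$-th component of $\ell$ is then shifted along itself by $\log\kappa_j$, where
$$\kappa_j=\frac{B(\xi_j,\eta_j)\,B(\zeta_j,\theta_j)}{B(\zeta_j,\eta_j)\,B(\xi_j,\theta_j)}.$$
All the lines obtained by iterating this procedure lie within distance $\delta$ of $\ell$. Hence $(\log\kappa_j)_{j\in J}$ is proportional to $(t_j)_{j\in J}$. By~(i), the cross ratio $\kappa_j$ is independent of $j\in J$.

Fix three points of $K$. Scale the isotropic vectors so that these three have mutual products $-1$, and every other point has product $-1$ with the first of them. All remaining products are then determined by cross ratios, so $B(\xi_j,\eta_j)$ is independent of $j\in J$. For $i,j\in J$ the map $\xi_i\mapsto\xi_j$ therefore extends to an isometry between the hyperbolic subspaces spanned by the two images of $K$.

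Take the joint graph of these isometries, with constant components for $j\notin J$. It is a closed convex subset $Y\se X$, homothetic to a hyperbolic subspace of $\HH^\infty$, and $K\se\p Y$. By minimality $d(\cdot,Y)$ is constant on $P$, and Lemma~\ref{lem_sand} embeds $P$ isometrically in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_prod}]
The projection of a factor $Y_i$ to $H_j$ is a totally geodesic map. It pulls the metric back to a parallel tensor, so by irreducibility it is constant or a homothety. It cannot be a homothety because $Y_i$ contains a flat plane. Thus $l=0$.

Let $P$ be a slice parallel to $C_i$. An element of $G$ preserving the factors maps $P$ onto a parallel slice, and we project back to $P$. The resulting isometries of $P$ act coboundedly. By Proposition~\ref{prop_speed}, it suffices to check that the projection preserves each $d_j$.

Let $c,c'$ be opposite sides of a flat rectangle, parametrized in parallel. The functions $d_j(c(s),c'(s))$ are convex and nonnegative, and the sum of their squares is constant. So each square is affine. A nonnegative convex function with affine square is constant, which gives the claim.
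\end{proof}

\appendix

\section{Filtrations and Unipotent Matrices}

A point $o\in X_V$ is a scalar product on $V$, up to scale. A ray from $o$ has the form $s\mapsto\exp(sa)\,o$, where $a$ is symmetric for $o$, traceless and of norm one. Let $V^{\geq t}$ and $V^{>t}$ be the sums of the eigenspaces of $a$ with eigenvalue $\geq t$ and $>t$ respectively. Two rays are asymptotic if and only if they define the same filtration $(V^{\geq t})_{t\in\RR}$. For the endpoint $\eta$ of the ray we set
$$N_\eta=\big\{u\in\SL(V):(u-1)V^{\geq t}\se V^{>t}\text{ for all }t\big\}.$$
The following properties are standard.

\begin{enumerate}
\item[(N1)] The displacement of $u\in N_\eta$ tends to zero along every ray ending at $\eta$. Indeed, $\exp(-sa)\,u\exp(sa)\to1$.
\item[(N2)] If $u\in N_\eta$ fixes an antipode of $\eta$, then $u=1$. Indeed, the two filtrations determine a grading, and $u$ preserves it.
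\item[(N3)] Every $u\in N_\eta$ fixes an initial segment of each geodesic of $\p X_V$ issuing from $\eta$. Indeed, the geodesic is given by a continuous family of simultaneously diagonal matrices, and near $\eta$ their flags refine that of $\eta$. The element $u$ preserves all such flags.
\item[(N4)] A connected unipotent group has a fixed point in every nonempty compact invariant subset of $\p X_V$. For a one-parameter group, each orbit is polynomial in the Pl\"ucker coordinates of a flag manifold, and so converges to a fixed point. The general case follows by induction along a series of connected normal subgroups with one-dimensional quotients.
\end{enumerate}

\begin{lemma}\label{lem_app}
Let $A,A'\se\p X_V$ be round spheres of the same dimension with a common closed hemisphere $h$. There is $u\in\SL(V)$ which maps $A$ onto $A'$, fixes $h$ pointwise, and lies in $N_\eta$ for every interior point $\eta$ of $h$.
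\end{lemma}

\begin{proof}
The spheres bound flats $\exp(\mathfrak a)\,o$ and $\exp(\mathfrak a')\,o'$, where $\mathfrak a$ and $\mathfrak a'$ are spaces of commuting symmetric matrices. The isometry $A\to A'$ that fixes $h$ extends to a linear isometry, which we use to identify $\mathfrak a$ with $\mathfrak a'$. We obtain two weight decompositions
$$V=\bigoplus_{\chi\in\mathfrak a^*}V_\chi=\bigoplus_{\chi\in\mathfrak a^*}V'_\chi.$$
Let $\alpha\in\mathfrak a^*$ be such that $h$ is given by $\alpha\geq0$. By hypothesis,
$$\bigoplus_{\chi(a)\geq t}V_\chi=\bigoplus_{\chi(a)\geq t}V'_\chi\qquad\text{whenever }\alpha(a)\geq0.$$
Fix $\chi$, take $t=\chi(a)$ and intersect over all these $a$. A linear form is nonnegative on $\{\alpha\geq0\}$ exactly when it is a nonnegative multiple of $\alpha$. Therefore
$$W_\chi:=\bigoplus_{s\geq0}V_{\chi+s\alpha}=\bigoplus_{s\geq0}V'_{\chi+s\alpha}.$$
Both $V_\chi$ and $V'_\chi$ are thus complements of $W_\chi^+:=\sum_{s>0}W_{\chi+s\alpha}$ in $W_\chi$. Define $u$ on $V_\chi$ as the projection onto $V'_\chi$ parallel to $W^+_\chi$. Then $u$ carries the first decomposition to the second, so it induces the given isometry $A\to A'$. Moreover $(u-1)V_\chi\se W_\chi^+$, which shows that $u\in N_\eta$ whenever $\eta$ is given by some $a$ with $\alpha(a)>0$.
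\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A.~Balser and A.~Lytchak, \emph{Building-like spaces}, J. Math. Kyoto Univ. \textbf{46} (2006).

\bibitem{Be} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BIM} M.~Burger, A.~Iozzi and N.~Monod, \emph{Equivariant embeddings of trees into hyperbolic spaces}, Int. Math. Res. Not. (2005), no.~22.

\bibitem{BM} M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES \textbf{92} (2000).

\bibitem{BS} K.~Burns and R.~Spatzier, \emph{On topological Tits buildings and their classification}, Publ. Math. IH\'ES \textbf{65} (1987).

\bibitem{CM} P.-E.~Caprace and N.~Monod, \emph{Isometry groups of non-positively curved spaces: structure theory}, J. Topol. \textbf{2} (2009).

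\bibitem{Du1} B.~Duchesne, \emph{Infinite dimensional non-positively curved symmetric spaces of finite rank}, Int. Math. Res. Not. (2013); arXiv:1109.0441.

\bibitem{Du2} B.~Duchesne, \emph{Superrigidity in infinite dimension and finite rank via harmonic maps}, Groups Geom. Dyn. \textbf{9} (2015).

\bibitem{Gr} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. \textbf{182}, 1993.

\bibitem{Kl} B.~Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. \textbf{231} (1999).

\bibitem{KL1} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997).

\bibitem{KL2} B.~Kleiner and B.~Leeb, \emph{Rigidity of invariant convex sets in symmetric spaces}, Invent. Math. \textbf{163} (2006).

\bibitem{Le} B.~Leeb, \emph{A characterization of irreducible symmetric spaces and Euclidean buildings of higher rank by their asymptotic geometry}, Bonner Math. Schriften \textbf{326}, 2000.

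\bibitem{Mo} N.~Monod, \emph{Superrigidity for irreducible lattices and geometric splitting}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem{MP} N.~Monod and P.~Py, \emph{An exotic deformation of the hyperbolic space}, Amer. J. Math. \textbf{136} (2014).

\bibitem{Ms} G.~D.~Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. \textbf{14} (1955).

\bibitem{Ol} A.~Yu.~Olshanskii, \emph{SQ-universality of hyperbolic groups}, Mat. Sb. \textbf{186} (1995).

\bibitem{Qu} J.-F.~Quint, \emph{Groupes convexes cocompacts en rang sup\'erieur}, Geom. Dedicata \textbf{113} (2005).

\bibitem{Vi} F.~Viola, \emph{A fixed point theorem for the action of linear higher rank algebraic groups over local fields on symmetric spaces of infinite dimension and finite rank}, arXiv:2505.05220.

\bibitem{Xu} D.~Xu, \emph{Convex-cocompact representations into the isometry group of the infinite-dimensional hyperbolic space}, arXiv:2402.12294.

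\end{thebibliography}

\end{document}
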